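\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\M}{\overline{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
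\newcommand{\VV}{\mathbb{V}}
\newcommand{\Sm}{\mathfrak{S}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title{Lines on flag varieties and the boundary of $\M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gromov--Witten classes of lines on a flag variety of simply laced type are non-negative integer sums of boundary strata of $\M_{0,n}$, in every codimension and for arbitrary Schubert conditions. The proof is a subtraction-free recursion. We deduce that every type A conformal blocks divisor at the critical level is an effective sum of boundary divisors. This answers a question of Fedorchuk for these divisors; for arbitrary conformal blocks divisors the question remains open.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chow groups of the moduli space $\M_{0,n}$ of stable $n$-pointed rational curves are generated by the classes of its boundary strata \cite{keel}. Fulton asked whether every effective cycle is equivalent to a \emph{non-negative} combination of strata \cite[Question 1.1]{KMc}. The answer is negative for divisors, by examples of Keel and Vermeire \cite{vermeire}, and for curves, by recent work of Alexeev \cite{alexeev}. It is negative even for base point free divisors, as Pixton showed on $\M_{0,12}$ \cite{pixton}.

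One can still ask Fulton's question for the base point free classes that arise from geometry and representation theory. There are two large families of these. The first consists of the determinants of the conformal blocks bundles, which are globally generated by a theorem of Fakhruddin \cite{fakh}.

\begin{question}[{Fedorchuk \cite[\S1, \S3]{new-nef}}]\label{Q:CB}
Is every conformal blocks divisor on $\M_{0,n}$ an effective combination of boundary divisors?
\end{question}

The second family comes from curve counting. Let $X$ be a flag variety of a complex semisimple group $G$, that is, a quotient of $G$ by a parabolic subgroup. A curve class $\beta$ and Schubert classes $\sigma_1,\dots,\sigma_n$ on $X$ define the \emph{Gromov--Witten class}
\[
I^X_\beta(\sigma_1,\dots,\sigma_n):=\st_*\bigl(\ev_1^*\sigma_1\cdots \ev_n^*\sigma_n\bigr)\in A^*(\M_{0,n}),
\]
where $\st\colon \M_{0,n}(X,\beta)\to \M_{0,n}$ is the stabilization morphism. Belkale and Gibney proved that these classes are base point free in every codimension \cite{BG}. For them, Fulton's question reads:

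\begin{question}\label{Q:GW}
Is every class $I^X_\beta(\sigma_1,\dots,\sigma_n)$ an effective combination of boundary strata?
\end{question}

By Pixton's example, neither question can be answered using base point freeness alone.

\subsection{Approaches to boundary effectivity}
Two general results apply to divisors. For $n\leq 8$, every nef divisor is an effective rational combination of the boundary \cite{FM}. For every $n$, the same holds for $\Sm_n$-invariant effective divisors \cite{KMc}.

For specific divisors, one can rewrite a known formula for the class by means of Keel's relations. Fedorchuk encoded such rewritings as weightings of a complete graph, and so answered Question \ref{Q:CB} in type A at level one \cite{new-nef, semiample}. Mukhopadhyay did the same in types B and D at level one \cite{mukh}. The polytope of all effective boundary expressions of a divisor is studied by Cavey and Genlik \cite{cavey-genlik}.

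In higher codimension, positive expressions are known for products of $\psi$-classes and of their pullbacks; see \cite{GGL, BELL}. These expressions are built up one divisor at a time, whereas a Gromov--Witten class is not given as a product of divisors.

\subsection{Our results}
We answer Question \ref{Q:GW} for lines. Let $\beta$ be the class of a one-dimensional Schubert variety in $X$. The curves of class $\beta$ are called \emph{lines}, and we say that $\beta$ is \emph{homogeneous} if $G$ acts transitively on them. This is the case whenever the corresponding simple root is long \cite[Theorem 4.3]{LM}, and so always in types A, D and E.

\begin{theorem}\label{T:GW}
Let $\beta$ be a homogeneous class of lines on a flag variety $X$. For every $n\geq 3$ and all Schubert classes $\sigma_1,\dots,\sigma_n$, the class $I^X_\beta(\sigma_1,\dots,\sigma_n)$ is a non-negative integer combination of boundary strata of $\M_{0,n}$.
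\end{theorem}

Our second result concerns Question \ref{Q:CB}. The dominant weights of $\fsl_{r+1}$ of level at most $\ell$ are the partitions with at most $r$ rows and at most $\ell$ columns. For an $n$-tuple $\vec\lambda=(\lambda^1,\dots,\lambda^n)$ of such partitions, let $\VV(\fsl_{r+1},\vec\lambda,\ell)$ be the bundle of coinvariants on $\M_{0,n}$, and let $\DD(\fsl_{r+1},\vec\lambda,\ell)$ be its first Chern class. Following \cite{BGM}, the level $\ell$ is \emph{critical} if
\begin{equation}\label{E:critical}
|\lambda^1|+\cdots+|\lambda^n|=(r+1)(\ell+1).
\end{equation}
Above the critical level the divisor vanishes \cite[Proposition 1.3]{BGM}.

\begin{theorem}\label{T:CB}
Let $r,\ell\geq 1$ and $n\geq 4$. If $\vec\lambda$ satisfies \eqref{E:critical}, then $\DD(\fsl_{r+1},\vec\lambda,\ell)$ is linearly equivalent to a non-negative integer combination of boundary divisors.
\end{theorem}

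These theorems do not settle either question in full. We prove nothing about curves of higher degree on a Grassmannian, or about conformal blocks divisors below the critical level.

The proof of Theorem \ref{T:GW} never computes the class. Its starting point is that a Borel subgroup of $G$ has finitely many orbits on the space of lines with two marked points. On each orbit closure, either one of the two points is unconstrained or the two points coincide. Thus any two Schubert conditions can be traded for conditions at a single point and for terms supported on the diagonal. On $\M_{0,n}$, the former give pullbacks under forgetful morphisms and the latter give pushforwards under gluing morphisms. Both operations preserve effective sums of strata. The degeneration to Borel-stable cycles is due to Hirschowitz \cite{hirschowitz}, and the idea of merging Schubert conditions two at a time is familiar from Vakil's geometric Littlewood--Richardson rule \cite{vakil}.

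Section \ref{S:prelim} fixes notation, and Section \ref{S:recursion} proves the recursion and Theorem \ref{T:GW}. In Section \ref{S:CB} we deduce Theorem \ref{T:CB}. For this we need to identify a critical level divisor with a Gromov--Witten divisor of a Grassmannian. This identification was proposed in \cite[Question 3.3]{BG}. It was reduced to $n=4$, and proved in a range of cases, in \cite{CGHKLX}; we include the computation for $n=4$. Section \ref{S:applications} contains further consequences and an example.

\subsubsection*{Notation and conventions}
We work over $\CC$. Chow groups have integer coefficients, and classes are allowed to have components of several codimensions. On $\M_{0,n}$, rational and numerical equivalence agree \cite{keel}. We write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. The coefficient of a monomial $m$ in $F$ is denoted $[m]F$.

\section{Preliminaries}\label{S:prelim}

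\subsection{Effective sums of strata}
For a partition $S\sqcup J=[n]$ with $|S|,|J|\geq 2$, let
\[
\xi_S\colon \M_{0,S\cup\{\bullet\}}\times \M_{0,\{\star\}\cup J}\to \M_{0,n}
\]
be the gluing morphism, and let $\Delta_S=\Delta_J$ be its image. Let $f_i\colon \M_{0,n}\to \M_{0,[n]\setminus\{i\}}$ be the morphism that forgets the $i$th point. A \emph{stratum} is the closure of the locus of curves with a given dual tree. We count $\M_{0,n}$ itself as a stratum.

\begin{definition}
A class in $A^*(\M_{0,n})$ is an \emph{effective sum of strata} if it is a non-negative integer combination of classes of strata.
\end{definition}

\begin{lemma}\label{L:operations}
If $\alpha$ and $\alpha'$ are effective sums of strata, then so are $f_i^*\alpha$ and $\xi_{S*}(\alpha\times\alpha')$.
\end{lemma}
\begin{proof}
The morphism $f_i$ is the universal curve, and so is flat. The components of the preimage of a stratum are the strata obtained by attaching the leg $i$ to a vertex of its dual tree. The morphism $\xi_S$ carries a product of strata isomorphically onto a stratum.
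\end{proof}

\subsection{Rulings and their Gromov--Witten classes}\label{S:rulings}
The recursion will produce conditions that involve a line together with a point on it. We therefore work on the universal line from the start.

\begin{definition}
A \emph{ruling} is a projection $\pi\colon Z=G/P\to Y=G/Q$, where $P\subset Q$ are parabolic subgroups with $Q/P\simeq \PP^1$.
\end{definition}

Fix a ruling. For a finite set $S$, let $Z[S]$ be the space of $S$-pointed genus zero stable maps to $Z$ in the class of a fiber of $\pi$. We write $Z[n]$ when $S=[n]$. Such a map sends one component isomorphically onto a fiber and contracts the others. Hence $Z[S]$ is a locally trivial bundle over $Y$ whose fiber is the Fulton--MacPherson space $\PP^1[S]=\M_{0,S}(\PP^1,1)$. The following facts come from the corresponding facts about $\PP^1[S]$; see \cite[Theorem 3]{fulton-macpherson} and \cite{FP}.
\begin{enumerate}
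\item $Z[n]$ is smooth and projective, with $Z[1]=Z$ and $Z[2]=Z\times_Y Z$.
\item For $S\subset [n]$ with $|S|\geq 2$ and $J=[n]\setminus S$, there is a divisor
\[
D_S\simeq \M_{0,S\cup\{\bullet\}}\times Z[\{\star\}\cup J]
\]
in $Z[n]$, along which the points of $S$ lie on a contracted tail. On $D_S$ we have $\ev_i=\ev_\star$ for all $i\in S$. The cases $|J|=0$ and $|J|=1$ are allowed.
\item The pullback of the diagonal of $Z\times_Y Z$ under $(\ev_1,\ev_2)$ is the divisor $\sum_{S\supset\{1,2\}}D_S$.
\end{enumerate}

For $n\geq 3$ and classes $\gamma_i\in A^*(Z)$, set
\[
I(\gamma_1,\dots,\gamma_n):=\st_*\bigl(\ev_1^*\gamma_1\cdots\ev_n^*\gamma_n\bigr)\in A^*(\M_{0,n}),
\qquad
\langle\gamma_1,\gamma_2\rangle:=\int_{Z[2]}\ev_1^*\gamma_1\cdot\ev_2^*\gamma_2 .
\]
For $K\subset[n]$, put $\gamma_K:=\prod_{i\in K}\gamma_i$. We use two of the Kontsevich--Manin axioms \cite{kontsevich-manin}. The unit axiom says that, for $n\geq 4$,
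\begin{equation}\label{E:unit}
I(\gamma_1,\dots,\gamma_{n-1},1)=f_n^*I(\gamma_1,\dots,\gamma_{n-1}).
\end{equation}
The class of a fiber is not a sum of two non-zero effective classes, so the splitting axiom takes the form
\begin{equation}\label{E:splitting}
\xi_S^*I(\gamma_1,\dots,\gamma_n)=I\bigl((\gamma_i)_{i\in S},\gamma_J\bigr)\times 1+1\times I\bigl(\gamma_S,(\gamma_j)_{j\in J}\bigr).
\end{equation}

A class is \emph{effective} if it is represented by an effective cycle, possibly zero.

\begin{lemma}\label{L:kleiman}
Let $W$ be a smooth projective variety and $g_1,\dots,g_k\colon W\to Z$ morphisms to a flag variety. If $\gamma_1,\dots,\gamma_k\in A^*(Z)$ are effective, then so is $g_1^*\gamma_1\cdots g_k^*\gamma_k$.
\end{lemma}
\begin{proof}
Represent the $\gamma_i$ by general translates of effective cycles and apply Kleiman's transversality theorem \cite{kleiman}.
\end{proof}

In particular, products of effective classes on $Z$ are effective. For effective $\gamma_i$, the integers $\langle\gamma_1,\gamma_2\rangle$ and $I(\gamma_1,\gamma_2,\gamma_3)\in A^*(\M_{0,3})=\ZZ$ are non-negative.

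\subsection{Lines on flag varieties}

\begin{lemma}\label{L:lines}
Let $\beta$ be a homogeneous class of lines on $X$. There are a ruling $\pi\colon Z\to Y$ and an equivariant morphism $p\colon Z\to X$ such that
\[
I^X_\beta(\sigma_1,\dots,\sigma_n)=I(p^*\sigma_1,\dots,p^*\sigma_n).
\]
\end{lemma}
\begin{proof}
The sum of the Schubert divisors of $X$ is very ample and has degree one on $\beta$. So $Y:=\M_{0,0}(X,\beta)$ parameterizes lines in a projective embedding of $X$. It is projective and, by assumption, homogeneous. Let $\pi\colon Z\to Y$ be the universal line and $p\colon Z\to X$ the evaluation morphism. The Schubert curve of class $\beta$ is an orbit of a root subgroup of type $A_1$, so $Z$ is homogeneous as well. Thus $\pi$ is a ruling.

Composition with $p$ gives a morphism $Z[n]\to \M_{0,n}(X,\beta)$. It is bijective, because a stable map of class $\beta$ embeds one component as a line and contracts the rest. It commutes with evaluation and stabilization, and the formula follows.
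\end{proof}

For $X=\Gr(r,N)$, the ruling is $\Fl(r-1,r,r+1;N)\to \Fl(r-1,r+1;N)$.

\section{A subtraction-free recursion}\label{S:recursion}

Throughout this section, $\pi\colon Z\to Y$ is a ruling. We write $\pr_1,\pr_2\colon Z\times_YZ\to Z$ for the projections and $\delta\colon Z\to Z\times_YZ$ for the diagonal.

\subsection{Two points on a line}

\begin{prop}[Two-Point Lemma]\label{P:two-point}
Every effective class on $Z\times_Y Z$ can be written as
\[
\pr_1^*u+\pr_2^*v+\delta_*w
\]
with $u,v,w\in A^*(Z)$ effective.
\end{prop}
\begin{proof}
Let $B\subset G$ be a Borel subgroup. On a projective variety with an action of a connected solvable group, every effective cycle is rationally equivalent to an effective cycle whose components are stable under the group \cite{hirschowitz}, \cite{FMSS}. It therefore suffices to show that $B$ has finitely many orbits on $Z\times_YZ$, and that every orbit closure has the form $\pr_1^{-1}(W)$, $\pr_2^{-1}(W)$ or $\delta(W)$ for a subvariety $W\subset Z$.

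By the Bruhat decomposition, $B$ has finitely many orbits on $Y$. Fix $y\in Y$, with stabilizer $Q_y\subset G$ and fiber $L=\pi^{-1}(y)$. The $B$-orbits in $Z\times_YZ$ over $B\cdot y$ correspond to the orbits of $B\cap Q_y$ on $L\times L$.

The connected group $Q_y$ acts transitively on $L$. Proper connected subgroups of $\Aut(L)\simeq \mathrm{PGL}_2$ are solvable and so have a fixed point. Hence $Q_y\to\Aut(L)$ is surjective, and it is trivial on the unipotent radical $U_y$ of $Q_y$. The group $(B\cap Q_y)U_y$ is a Borel subgroup of $Q_y$ \cite[Proposition 14.22]{borel}. It follows that the image of $B\cap Q_y$ in $\Aut(L)$ is a Borel subgroup. In other words, it is the full group of affine transformations of $L^\circ:=L\setminus\{\infty\}$, for some point $\infty\in L$.

The affine group is doubly transitive on $L^\circ$, so it has five orbits on $L\times L$. Let $W_0\subset Z$ be the closure of $B\cdot\infty$, and let $W_1\subset Z$ be the closure of $B\cdot L$. Since $\pr_1$ and $\pr_2$ are $\PP^1$-bundles, the closures of the five corresponding $B$-orbits are as follows:
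\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
\text{orbit in } L\times L & \text{closure of the $B$-orbit}\\ \hline
\{(\infty,\infty)\} & \delta(W_0)\\
\{(x,x)\mid x\in L^\circ\} & \delta(W_1)\\
\{\infty\}\times L^\circ & \pr_1^{-1}(W_0)\\
L^\circ\times\{\infty\} & \pr_2^{-1}(W_0)\\
\{(x,x')\in L^\circ\times L^\circ\mid x\neq x'\} & \pr_1^{-1}(W_1)
\end{array}
\]
Each has the required form.
\end{proof}

\subsection{The recursion}

\begin{prop}\label{P:recursion}
Let $n\geq 4$ and $\gamma_1,\dots,\gamma_n\in A^*(Z)$. Suppose that
\begin{equation}\label{E:uvw}
\pr_1^*\gamma_1\cdot\pr_2^*\gamma_2=\pr_1^*u+\pr_2^*v+\delta_*w .
\end{equation}
For $\{1,2\}\subset S\subset[n]$, put $w_S:=w\cdot\gamma_{S\setminus\{1,2\}}$. Then
\begin{equation}\label{E:recursion}
\begin{aligned}
I(\gamma_1,\dots,\gamma_n)={}& f_2^*I(u,\gamma_3,\dots,\gamma_n)+f_1^*I(v,\gamma_3,\dots,\gamma_n)\\
&+\sum_{\substack{S\sqcup J=[n]\\ 1,2\in S,\ |J|\geq 2}}\xi_{S*}\Bigl(1\times I\bigl(w_S,(\gamma_j)_{j\in J}\bigr)\Bigr)
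+\sum_{j=3}^n\langle w_{[n]\setminus\{j\}},\gamma_j\rangle\,[\M_{0,n}].
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
Pull back \eqref{E:uvw} to $Z[n]$, multiply by $\ev_3^*\gamma_3\cdots\ev_n^*\gamma_n$, and push forward by $\st$. The left side gives $I(\gamma_1,\dots,\gamma_n)$. The first two terms on the right give $I(u,1,\gamma_3,\dots,\gamma_n)$ and $I(1,v,\gamma_3,\dots,\gamma_n)$. By \eqref{E:unit}, these are the first two terms of \eqref{E:recursion}.

Next, $\delta_*w=\pr_1^*w\cdot[\delta(Z)]$. By \S\ref{S:rulings}(3), this pulls back to $\ev_1^*w\cdot\sum_{S\supset\{1,2\}}[D_S]$. Fix $S$, with complement $J$. By \S\ref{S:rulings}(2), the contribution of $D_S$ is the pushforward under $\st|_{D_S}$ of
\[
1\times\Bigl(\ev_\star^*w_S\cdot\prod_{j\in J}\ev_j^*\gamma_j\Bigr)\in A^*\bigl(\M_{0,S\cup\{\bullet\}}\times Z[\{\star\}\cup J]\bigr).
\]
There are three cases.

If $|J|\geq 2$, then $\st|_{D_S}=\xi_S\circ(\mathrm{id}\times\st)$. We obtain the term of the first sum indexed by $S$.

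If $J=\{j\}$, then stabilization contracts the side of the node that carries $j$. So $\st|_{D_S}$ is the projection to $\M_{0,S\cup\{\bullet\}}$, identified with $\M_{0,n}$ by renaming $\bullet$ as $j$. We obtain $\langle w_S,\gamma_j\rangle[\M_{0,n}]$.

If $J=\varnothing$, then $\st|_{D_S}$ is the projection to $\M_{0,[n]\cup\{\bullet\}}$ followed by forgetting $\bullet$. The first map sends our class to a multiple of the fundamental class, and the second sends the fundamental class to zero.
\end{proof}

\begin{theorem}\label{T:ruling}
For every ruling, every $n\geq 3$, and all effective classes $\gamma_1,\dots,\gamma_n\in A^*(Z)$, the class $I(\gamma_1,\dots,\gamma_n)$ is an effective sum of strata.
\end{theorem}
\begin{proof}
We use induction on $n$. The case $n=3$ follows from Lemma \ref{L:kleiman}. Let $n\geq 4$. The class $\pr_1^*\gamma_1\cdot\pr_2^*\gamma_2$ is effective by Lemma \ref{L:kleiman}. By Proposition \ref{P:two-point}, we can choose $u$, $v$ and $w$ in \eqref{E:uvw} to be effective. Then every $w_S$ is effective, and the coefficients in the last sum of \eqref{E:recursion} are non-negative integers.

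Each class $I(\cdots)$ on the right side of \eqref{E:recursion} has effective insertions and between $3$ and $n-1$ marked points. By induction, it is an effective sum of strata. Lemma \ref{L:operations} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:GW}]
The classes $p^*\sigma_i$ of Lemma \ref{L:lines} are effective, so Theorem \ref{T:ruling} applies.
\end{proof}

\section{Conformal blocks divisors at the critical level}\label{S:CB}

In this section we fix $r,\ell\geq 1$ and set
\[
N:=r+\ell,\qquad \kappa:=N+1,\qquad X:=\Gr(r,N).
\]
Let $\beta$ be the class of a line on $X$, and let $\sigma_\lambda$ be the Schubert class of a partition $\lambda$. If $\vec\lambda$ satisfies \eqref{E:critical}, then $I^X_\beta(\sigma_{\lambda^1},\dots,\sigma_{\lambda^n})$ is a divisor class. Theorem \ref{T:CB} follows at once from Theorem \ref{T:GW} and the next statement.

\subsection{Comparison with the Grassmannian}

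\begin{prop}\label{P:GW=CB}
If $\vec\lambda$ satisfies \eqref{E:critical}, then $\DD(\fsl_{r+1},\vec\lambda,\ell)=I^X_\beta(\sigma_{\lambda^1},\dots,\sigma_{\lambda^n})$.
\end{prop}

Chen, Gibney, Heller, Kalashnikov, Larson and Xu proved that if this statement holds for $n=4$, then it holds for all $n\geq 4$ \cite[\S3.1]{CGHKLX}. So we assume from now on that $n=4$, and we write $d$ for the degree of $\DD(\fsl_{r+1},\vec\lambda,\ell)$ on $\M_{0,4}\simeq\PP^1$.

\subsubsection*{Notation}
For a list of variables, put
\[
A(z_1,\dots,z_k):=\prod_{a<b}(z_a-z_b),\qquad A^-(z_1,\dots,z_k):=\prod_{a<b}(z_b-z_a).
\]
Expanding $A^-$ as a Vandermonde determinant gives, for every polynomial $F$ and every $k\leq N$,
\begin{equation}\label{E:antisym}
[t_1^{N-1}t_2^{N-2}\cdots t_k^{N-k}]\sum_{\tau\in\Sm_k}\sgn(\tau)\,\tau(F)=[(t_1\cdots t_k)^{N-1}]\bigl(A^-(t_1,\dots,t_k)F\bigr).
\end{equation}

\subsection{The fusion rules}
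Let $\Lambda=\ZZ[t_0,\dots,t_r]^{\Sm_{r+1}}$. It has a basis of Schur polynomials $s_\nu$, where $\nu=(\nu_1\geq\cdots\geq\nu_{r+1}\geq 0)$. Put $x(\nu):=\nu+(r,r-1,\dots,0)$.

The affine Weyl group acts on $\ZZ^{r+1}$ by permutations and by the translations $x\mapsto x+\kappa q$, where $q\in\ZZ^{r+1}$ has sum zero. The sign of an element is the sign of its permutation part. Call $\nu$ \emph{regular} if the entries of $x(\nu)$ are distinct modulo $\kappa$. In that case a unique element $\omega$ carries $x(\nu)$ to a vector $\bar x$ with
\[
\bar x_1>\cdots>\bar x_{r+1}>\bar x_1-\kappa ,
\]
and $\bar\nu:=\bar x-(r,\dots,0)$ defines a dominant weight of level at most $\ell$.

We use the following form of the fusion rules \cite{faltings, beauville}. Define $\phi(s_\nu)=\sgn(\omega)[\bar\nu]$ if $\nu$ is regular, and $\phi(s_\nu)=0$ otherwise. Then $\phi$ is a ring homomorphism from $\Lambda$ to the fusion ring of $\fsl_{r+1}$ at level $\ell$. Let $\Phi(F)$ be the coefficient of the trivial representation in $\phi(F)$. Then the rank of the bundle with weights $\mu^1,\dots,\mu^k$ is $\Phi(s_{\mu^1}\cdots s_{\mu^k})$.

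The Casimir eigenvalue of $\nu$ is
\[
c(\nu)=\sum_a x_a(\nu)^2-\frac{1}{r+1}\Bigl(\sum_a x_a(\nu)\Bigr)^2-c_0,
\]
where the constant $c_0$ is chosen so that $c(0)=0$. For regular $\nu$, put
\[
e(\nu):=\frac{c(\nu)-c(\bar\nu)}{2\kappa}=\frac{1}{2\kappa}\sum_a\bigl(x_a(\nu)^2-\bar x_a^2\bigr),
\]
and put $e(\nu):=0$ otherwise. Define linear operators $C$ and $E$ by $Cs_\nu=c(\nu)s_\nu$ and $Es_\nu=e(\nu)s_\nu$.

Write $s_i:=s_{\lambda^i}$. For $K\subset\{1,2,3\}$, let $K^c$ be its complement in $\{1,2,3,4\}$, and let $s_K$ and $s_{K^c}$ be the corresponding products of the $s_i$.

\begin{lemma}\label{L:degree}
We have $d=\sum_{K\subset\{1,2,3\}}(-1)^{|K|}\,\Phi\bigl(E(s_K)\,s_{K^c}\bigr)$.
\end{lemma}
\begin{proof}
Let $m_K(\mu)$ be the coefficient of $[\mu]$ in $\phi(s_K)$, and set
\[
b(K):=\sum_\mu c(\mu)\,m_K(\mu)\,\Phi(s_\mu s_{K^c}),
\]
where $\mu$ runs over the dominant weights of level at most $\ell$. If $\rho$ is the rank of $\VV(\fsl_{r+1},\vec\lambda,\ell)$, then $b(\varnothing)=0$, $b(\{i\})=\rho\,c(\lambda^i)$, and $b(\{1,2,3\})=\rho\,c(\lambda^4)$. In this notation, Fakhruddin's formula for the degree on $\M_{0,4}$ \cite[\S3]{fakh} is
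\[
2\kappa d=\rho\sum_{i=1}^4c(\lambda^i)-\sum_{|K|=2}b(K)=-\sum_K(-1)^{|K|}b(K).
\]
Since $\phi$ is a ring homomorphism, $b(K)=\Phi\bigl((C-2\kappa E)(s_K)\cdot s_{K^c}\bigr)$.

It remains to see that $\sum_K(-1)^{|K|}C(s_K)s_{K^c}=0$. With $A=A(t_0,\dots,t_r)$ and $\theta_a=t_a\,\partial/\partial t_a$, the bialternant formula for Schur polynomials gives
\[
C(F)=A^{-1}\Bigl(\sum_a\theta_a^2-\frac{1}{r+1}\Bigl(\sum_a\theta_a\Bigr)^2-c_0\Bigr)(AF).
\]
So $C$ is a differential operator of order two, and its triple commutator with multiplication by $s_1$, $s_2$ and $s_3$ vanishes. Apply this commutator to $1$ and multiply by $s_4$.
\end{proof}

The critical level condition enters through the next two lemmas.

\begin{lemma}\label{L:Phi}
On polynomials $F\in\Lambda$ of degree $(r+1)(\ell+1)$ we have $\Phi=\Phi_0+\Phi_1$, where $\Phi_0(F)$ is the coefficient of $s_{(\ell+1)^{r+1}}$ in $F$, and
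\[
\Phi_1(F)=(-1)^r\sum_{j=1}^r[t_j^{\kappa}\cdot t_1^{N-1}t_2^{N-2}\cdots t_r^{\ell}]\,\bigl(A(t_1,\dots,t_r)\,F|_{t_0=0}\bigr).
\]
If $\Phi_1(s_\eta)\neq 0$, then $x_1(\eta)<2\kappa$, $x_2(\eta)<\kappa$, and $x_{r+1}(\eta)=0$.
\end{lemma}
\begin{proof}
In this degree, $\Phi(s_\eta)\neq0$ exactly when $x(\eta)$ lies in the orbit of $(\kappa,N,N-1,\dots,\ell+1)$. The translates of this vector with non-negative entries are obtained from $(0,N,\dots,\ell+1)$ by adding $\kappa$ to one entry. Therefore
\[
\Phi(F)=\sum_{j=0}^r[t_j^\kappa\cdot t_1^{N}t_2^{N-1}\cdots t_r^{\ell+1}]\,\bigl(A(t_0,\dots,t_r)F\bigr).
\]
The term $j=0$ is $\Phi_0(F)$. In the other terms we may set $t_0=0$, and $A(0,t_1,\dots,t_r)=(-1)^rt_1\cdots t_r\,A(t_1,\dots,t_r)$. So they sum to $\Phi_1(F)$. The last assertion is read off from the exponents in these terms.
\end{proof}

\begin{lemma}\label{L:energy}
Let $H\in\Lambda$ be such that $s_\nu H$ has degree $(r+1)(\ell+1)$. Then
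\[
\Phi\bigl(E(s_\nu)H\bigr)=\Bigl(\sum_{a=1}^r\bigl(x_a(\nu)-\kappa\bigr)_+\Bigr)\,\Phi_1(s_\nu H).
\]
\end{lemma}
\begin{proof}
Write $x=x(\nu)$. If $x_1\leq\kappa$, then either $x=\bar x$ or $\nu$ is not regular. Hence $e(\nu)=0$ and both sides vanish.

Suppose that $x_1>\kappa$, that is, $\nu_1>\ell+1$. Every Schur polynomial $s_\eta$ in $s_\nu H$ has $\eta\supset\nu$. Thus $\Phi_0(s_\nu H)=0$ and $\Phi(s_\nu H)=\Phi_1(s_\nu H)$. We may assume that this number is non-zero. Then $\nu$ is regular, and $\nu\subset\eta$ for some $\eta$ with $\Phi_1(s_\eta)\neq0$. By Lemma \ref{L:Phi}, we have $x_1<2\kappa$, $x_2<\kappa$ and $x_{r+1}=0$.

The vector $(x_1-\kappa,x_2,\dots,x_r,\kappa)$ is a translate of $x$ with distinct entries between $1$ and $\kappa$. So it is a permutation of $\bar x$, and
\[
e(\nu)=\frac{x_1^2-(x_1-\kappa)^2-\kappa^2}{2\kappa}=x_1-\kappa=\sum_{a=1}^r(x_a-\kappa)_+ . \qedhere
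\]
\end{proof}

\subsection{The degree as a count of lines}

\begin{proof}[Proof of Proposition \ref{P:GW=CB}]
From now on we set $t_0=0$ and regard the $s_i$ as polynomials in $t_1,\dots,t_r$. Put $A=A(t_1,\dots,t_r)$ and $m=t_1^{N-1}\cdots t_r^\ell$. Let $E_j$ be the operator that multiplies a monomial of degree $k$ in $t_j$ by $(k-N)_+$.

The polynomial $As_\nu$ is zero if $\nu_{r+1}>0$. Otherwise it is the alternant with exponents $x_a(\nu)-1$ for $1\leq a\leq r$. So $E_1+\cdots+E_r$ acts on it by the scalar that appears in Lemma \ref{L:energy}. All exponents in $m$ are less than $N$, so only $E_j$ contributes to the coefficient of $t_j^\kappa m$. Lemmas \ref{L:degree}, \ref{L:Phi} and \ref{L:energy} now give
\begin{equation}\label{E:d1}
d=(-1)^r\sum_{j=1}^r\ \sum_{K\subset\{1,2,3\}}(-1)^{|K|}\,[t_j^\kappa m]\bigl(E_j(As_K)\,s_{K^c}\bigr).
\end{equation}

Introduce a new variable $t_{r+1}$, and let $F^{(j)}$ denote $F$ with $t_j$ replaced by $t_{r+1}$. For polynomials $F$ and $H$ in $t_1,\dots,t_r$, we claim that
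\begin{equation}\label{E:kernel}
[t_j^\kappa m]\bigl(E_j(F)H\bigr)=[t_{r+1}^{N-1}m]\ \frac{F^{(j)}H}{(t_{r+1}-t_j)^2},
\end{equation}
where $(t_{r+1}-t_j)^{-2}$ is expanded as $\sum_{q\geq0}(q+1)\,t_j^q\,t_{r+1}^{-q-2}$. Indeed, let $F$ be a monomial of degree $k$ in $t_j$. If $k\leq N$, both sides vanish. If $k>N$, only the term $q=k-\kappa$ contributes on the right, and its coefficient is $q+1=k-N$.

Put $\partial_jF:=(F-F^{(j)})/(t_j-t_{r+1})$. Then
\[
\sum_K(-1)^{|K|}s_K^{(j)}s_{K^c}=s_4\prod_{i=1}^3\bigl(s_i-s_i^{(j)}\bigr)=(t_j-t_{r+1})^3R_j,
\qquad\text{where}\quad R_j:=s_4\prod_{i=1}^3\partial_js_i .
\]
Substituting \eqref{E:kernel} into \eqref{E:d1}, we obtain
\[
d=(-1)^r\,[t_{r+1}^{N-1}m]\sum_{j=1}^rA^{(j)}\,(t_j-t_{r+1})\,R_j .
\]
A permutation $\tau\in\Sm_r$ carries the $j$th summand to $\sgn(\tau)$ times the $\tau(j)$th summand. So the sum is $1/(r-1)!$ times the antisymmetrization of its last term. Moreover,
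\[
(-1)^rA^{(r)}\,(t_r-t_{r+1})\,A^-(t_1,\dots,t_r)=A(t_1,\dots,t_{r-1})\,A^-(t_1,\dots,t_{r+1}).
\]
Hence \eqref{E:antisym}, with $k=r$, yields
\begin{equation}\label{E:d2}
d=\frac{1}{(r-1)!}\,[(t_1\cdots t_{r+1})^{N-1}]\ \Bigl(A^-(t_1,\dots,t_{r+1})\,A(t_1,\dots,t_{r-1})\,R_r\Bigr).
\end{equation}

We now interpret \eqref{E:d2} geometrically. Let $\mathcal F$ be the variety of flags $V_1\subset\cdots\subset V_{r+1}\subset\CC^N$ with $\dim V_a=a$, and let $t_a=-c_1(V_a/V_{a-1})$. Pushforward from $\mathcal F$ to $\Gr(r+1,N)$ is antisymmetrization followed by division by $A(t_1,\dots,t_{r+1})$. So \eqref{E:antisym}, with $k=r+1$, shows that
\[
\int_{\mathcal F}F=[(t_1\cdots t_{r+1})^{N-1}]\bigl(A^-(t_1,\dots,t_{r+1})F\bigr).
\]
Let $\pi\colon Z=\Fl(r-1,r,r+1;N)\to Y=\Fl(r-1,r+1;N)$ be the ruling of $X$. The class $A(t_1,\dots,t_{r-1})$ is the top Chern class of the relative tangent bundle of $\mathcal F\to Z$, so it has degree $(r-1)!$ on the fibers. Thus \eqref{E:d2} says that $d=\int_ZR_r$.

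Finally, $s_i=p^*\sigma_{\lambda^i}$ and $\partial_rs_i=\pi^*\pi_*s_i$ on $Z$. Since $Z[4]$ maps birationally onto the fourth fiber power of $Z$ over $Y$, we conclude that
\[
d=\int_Y\prod_{i=1}^4\pi_*p^*\sigma_{\lambda^i}=\int_{Z[4]}\prod_{i=1}^4\ev_i^*p^*\sigma_{\lambda^i}=\deg I^X_\beta(\sigma_{\lambda^1},\dots,\sigma_{\lambda^4}). \qedhere
\]
\end{proof}

\section{Applications and examples}\label{S:applications}

We call $I(\gamma_1,\dots,\gamma_n)$ a \emph{line class} if the $\gamma_i$ are effective classes on the total space of some ruling. By Lemma \ref{L:lines} and Proposition \ref{P:GW=CB}, the classes in Theorems \ref{T:GW} and \ref{T:CB} are line classes.

\subsection{Restrictions and products}

\begin{corollary}\label{C:products}
The restriction of a line class to a stratum $\prod_v\M_{0,n_v}$ is a sum of pullbacks of line classes from the factors. Consequently, any product of line classes, from the same or different rulings, is an effective sum of strata.
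\end{corollary}
\begin{proof}
The first statement follows by iterating \eqref{E:splitting}. Together with Theorem \ref{T:ruling} and Lemma \ref{L:operations}, it shows that the product of a line class with a stratum is an effective sum of strata. The second statement follows by induction on the number of factors.
\end{proof}

In particular, a type A conformal blocks divisor at the critical level is a \emph{stratally effective boundary} in the sense of \cite[\S4.1]{semiample}. By the product formula \cite{behrend}, Corollary \ref{C:products} also answers Question \ref{Q:GW} for $X=X_1\times\cdots\times X_k$ and $\beta=(\beta_1,\dots,\beta_k)$, where each $\beta_i$ is a homogeneous class of lines.

\begin{corollary}
For $n\geq 12$, the closed cone spanned by all line classes of codimension one is strictly smaller than $\Nef(\M_{0,n})$.
\end{corollary}
\begin{proof}
These classes are stratally effective boundaries, and so are nef \cite[\S4.1]{semiample}. They lie in the closed polyhedral cone spanned by the boundary divisors. The nef divisor of \cite{pixton} and its pullbacks do not.
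\end{proof}

\subsection{Complete intersections}

\begin{corollary}
Let $\beta$ be a homogeneous class of lines on $X$, and let $X'\subset X$ be a smooth complete intersection of ample divisors. Consider the genus zero Gromov--Witten classes of $X'$ with insertions restricted from Schubert classes $\sigma_1,\dots,\sigma_n$ on $X$. Their sum over all curve classes that map to $\beta$ is an effective sum of strata.
\end{corollary}
\begin{proof}
Suppose that $X'$ is cut out by sections of $L_1,\dots,L_k$, and put $\mathcal E=\bigoplus_j\pi_*p^*L_j$. For a line $L\subset X$, the restriction map $H^0(X,L_j)\to H^0(L,L_j)$ is non-zero and equivariant for a copy of $\mathrm{SL}_2$ that acts irreducibly on the target. Hence it is surjective. So $\mathcal E$ is globally generated on $Y$, and its top Chern class $\eta$ is effective. By \cite{KKP}, the sum in question equals $I(\pi^*\eta\cdot p^*\sigma_1,p^*\sigma_2,\dots,p^*\sigma_n)$. Now apply Theorem \ref{T:ruling}.
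\end{proof}

\subsection{Projective space}
For $X=\PP^{N-1}$, the decomposition \eqref{E:uvw} can be written down. Let $h$ be the hyperplane class on $Z=\Fl(1,2;N)$, and let $c_1,c_2$ be the Chern classes of the dual tautological bundle on $Y=\Gr(2,N)$. Put $h_i=\pr_i^*h$. The diagonal has class $h_1+h_2-c_1$, and $h^2-c_1h+c_2=0$. Hence $h_1h_2=c_2+\delta_*h$. Iterating, we find that for $a\geq b$,
\[
h_1^ah_2^b=\pr_1^*\bigl(c_2^b\,h^{a-b}\bigr)+\delta_*\Bigl(\sum_{k=0}^{b-1}c_2^k\,h^{a+b-2k-1}\Bigr).
\]

\begin{example}
Take $N=3$ and $n=6$. The line class $I(h,\dots,h)$ is the $\fsl_2$ level $2$ divisor with six weights equal to $(1)$. Apply \eqref{E:recursion} with $u=c_2$, $v=0$ and $w=h$. Since $h^3=0$, only the sets $S$ with $|S|\leq 3$ contribute. Each has coefficient $1$, because five general linear conditions determine a unique linear map $\PP^1\to\PP^2$. The class $c_2$ is the class of a point of $Y$, so the term with $u$ is the pullback of a point of $\M_{0,\{3,4,5,6\}}$. Choosing the boundary point $\Delta_{34}$, we obtain
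\[
I(h,\dots,h)=\bigl(\Delta_{12}+\Delta_{123}+\Delta_{124}+\Delta_{125}+\Delta_{126}\bigr)+\bigl(\Delta_{34}+\Delta_{134}+\Delta_{234}+\Delta_{56}\bigr).
\]
This is the divisor of the invariant $(z_1-z_2)(z_3-z_4)(z_5-z_6)$, a hyperplane section of the Segre cubic.
\end{example}

\subsection{Higher degree}
Proposition \ref{P:two-point} depends on the finiteness of the number of Borel orbits. This fails already for conics in $\PP^2$: two-pointed conics form a variety of dimension $7$, while a Borel subgroup of $\mathrm{PGL}_3$ has dimension $5$. Our argument therefore does not extend as it stands to the remaining cases of Questions \ref{Q:CB} and \ref{Q:GW}.

\end{document}
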